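\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{spec}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Robin Laplacians in cones of given solid angle]{Robin Laplacians in infinite cones\\ of given solid angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a domain $\omega\subset\Sph$ of area $4\pi\theta$ with $\theta<\frac12$, consider the Laplacian $T^\gamma_\omega$ in the infinite cone over $\omega$ with the boundary condition $\partial_\nu u=\gamma u$, $\gamma>0$. If $\omega$ is a simple polygon with at most $N$ sides, convex or not, we prove that
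\[
\inf\Spec T^\gamma_\omega\le-\gamma^2\bigg(1-\frac{\sin^2\big((1-2\theta)\pi/N\big)}{\sin^2(\pi/N)}\bigg)^{-1},
\]
with equality exactly for the regular $N$-gon. If $\omega$ is any simply connected Lipschitz domain, then $\inf\Spec T^\gamma_\omega\le-\gamma^2/\big(4\theta(1-\theta)\big)$, with equality exactly for circular cones. These are the conical forms of Bareket's conjecture and of its polygonal version. The second inequality needs no topological assumption when $\theta<\frac13$, but it is false in general: there are cones with $\theta<\frac12$ and no discrete spectrum. As an application, we obtain a bound for the strong coupling limit of the first Robin eigenvalue of a convex polyhedron which is attained by each of the five Platonic solids.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be a Lipschitz domain (open and connected) on the unit sphere $\Sph$, and let
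\[
U_\omega=\{t\xi:\ t>0,\ \xi\in\omega\}\subset\RR^3
\]
be the cone over it. The area $|\omega|$ is the solid angle of the cone, and $\theta:=|\omega|/(4\pi)$ is the fraction of space that the cone occupies. For $\gamma>0$ we study the operator $T^\gamma_\omega$ in $L^2(U_\omega)$ generated by the form
\begin{equation}\label{form}
t^\gamma_\omega(u,u)=\int_{U_\omega}|\nabla u|^2dx-\gamma\int_{\partial U_\omega}|u|^2ds,\qquad u\in H^1(U_\omega).
\end{equation}
This is the Laplacian with the Robin condition $\partial_\nu u=\gamma u$, $\nu$ being the outer unit normal. By scaling,
\[
\inf\Spec T^\gamma_\omega=\gamma^2\Lambda(\omega),\qquad \Lambda(\omega):=\inf\Spec T^1_\omega .
\]

The numbers $\Lambda(\omega)$ govern the strong coupling limit in bounded domains with corners. Levitin and Parnovski \cite{lp} showed that the first Robin eigenvalue of such a domain, divided by $\gamma^2$, converges to the infimum of $\Lambda$ over the tangent cones at the boundary; see also \cite{bp}. In the plane the tangent cones are sectors. For the sector of opening $2\alpha<\pi$ the spectrum starts at $-\gamma^2/\sin^2\alpha$ \cite{lp}. Its discrete spectrum was studied by Khalile and Pankrashkin \cite{kp} and is in fact known explicitly, see \cite{p26} for the history. In particular, the size of a planar corner determines its energy, and a bound state exists precisely when the corner is smaller than a half-plane.

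In three dimensions the cross-section is an arbitrary shape, and no general formula for $\Lambda(\omega)$ is known. Two-sided estimates in terms of a parametrization of $\partial\omega$ were given in \cite{lp}. The finiteness of the discrete spectrum was studied in \cite{p16}, and the limit of sharp cones in \cite{pv}. The result closest to ours is due to Khalile and Lotoreichik \cite{kl}: if $\omega$ is smooth and simply connected, with $|\omega|<2\pi$ and $|\partial\omega|<2\pi$, then
\begin{equation}\label{eq-kl}
\Lambda(\omega)\le-\Big(\frac{2\pi}{|\partial\omega|}\Big)^2 .
\end{equation}
Thus the circular cone maximizes $\Lambda$ at fixed \emph{perimeter} of the cross-section. A similar result for $\delta$-interactions is in \cite{el}. Here we ask what the \emph{size} of a corner, that is, its solid angle, says about its energy.

For attractive Robin conditions the passage from perimeter to area is known to be delicate. The disc maximizes the first eigenvalue among bounded planar domains of given perimeter \cite{afk}. Bareket \cite{bar} conjectured the same at given area, and Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{fk} disproved this using annuli. The simply connected case is listed as open in the survey \cite{kr}. For polygons one expects the regular one to be optimal, and partial results for triangles are in \cite{klv}. The corresponding conjecture of P\'olya and Szeg\H{o} for the Dirichlet problem has been proved only very recently \cite{li,wang}.

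We settle the analogues of both questions for cones in $\RR^3$. Let $\theta<\frac12$. Theorem~\ref{thm-poly} states that, for every $N\ge3$, the regular $N$-gon is the unique maximizer of $\Lambda$ among all simple spherical polygons with at most $N$ sides and given area. Explicitly,
\begin{equation}\label{eq-main}
\Lambda(\omega)\le-\bigg(1-\frac{\sin^2\big((1-2\theta)\pi/N\big)}{\sin^2(\pi/N)}\bigg)^{-1}.
\end{equation}
(For $N=2$ the right-hand side reduces to the energy of a planar sector.) By Theorem~\ref{thm-circ}, the circular cone is the unique maximizer among all cones of given solid angle with a simply connected cross-section:
\begin{equation}\label{eq-circ}
\Lambda(\omega)\le-\frac1{4\theta(1-\theta)} .
\end{equation}
This implies \eqref{eq-kl} and identifies its equality case, see Corollary~\ref{cor-per}. For $\theta<\frac13$ we prove \eqref{eq-circ} for cross-sections of any topology. Some restriction is necessary: Theorem~\ref{thm-ann} gives cones with an annular cross-section and $\theta<\frac12$ which have no bound state at all, in contrast with the planar situation. In Appendix~\ref{appb} the inequality \eqref{eq-main} is applied to a convex polyhedron whose faces have on average $p$ sides and whose vertices have on average $q$ edges. Its first Robin eigenvalue $E_1(\gamma)$ satisfies
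\[
\lim_{\gamma\to+\infty}\frac{E_1(\gamma)}{\gamma^2}\le-\tan^2\frac\pi p\,\tan^2\frac\pi q ,
\]
with equality for the Platonic solids.

The upper bounds come from test functions $\exp(-k|x|\cos f)$, where $f$ is a $1$-Lipschitz function on $\omega$. Taking for $f$ a function of the distance to $\partial\omega$ is the method of parallel coordinates of Payne and Weinberger \cite{pw}, used in \cite{afk,fk,kl}. Such functions cannot be optimal for polygons, so we let $f$ vary along the boundary. The main step, Proposition~\ref{prop-key}, bounds the resulting integral over $\omega$ by an integral over $\partial\omega$. It is a version with variable radii of Sz.-Nagy's inequality for parallel sets \cite{nagy}, and we prove it by counting critical points, in the spirit of the kinematic formula \cite{san}. It leaves a one-dimensional problem that can be solved exactly.

Two questions are left open. We do not know whether circular cones are optimal among convex cones of given solid angle in dimensions higher than three. Moreover, the proof uses the fact that the ground state of a regular cone is invariant under all rotations about its axis, so it does not give the corresponding inequality for bounded planar polygons.

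\section{Preliminaries}

\subsection{The form}

Lipschitz functions with compact support in $\overline{U_\omega}\setminus\{0\}$ are dense in $H^1(U_\omega)$, as one sees by truncation and cut-off. Choose a smooth tangent vector field $X$ on $\Sph$ with $X\cdot\nu\ge1$ a.e.\ on $\partial\omega$, and extend it homogeneously with degree $0$. For $u$ in the above class, the divergence theorem applied to $|u|^2X$ and to $|u|^2x/|x|$ gives
\[
\int_{\partial U_\omega}|u|^2ds\le C\int_{U_\omega}\Big(|u||\nabla u|+\frac{|u|^2}{|x|}\Big)dx\le2C\|u\|\,\|\nabla u\| .
\]
Hence the form \eqref{form} is closed and semibounded from below, and $\Lambda(\omega)$ is the infimum of the Rayleigh quotient of $t^1_\omega$.

\subsection{Lower and upper bounds}

Lower bounds follow from the standard method of positive supersolutions.

\begin{lemma}\label{lem-low}
Let $v>0$ be smooth near $\overline{U_\omega}\setminus\{0\}$ and satisfy $\Delta v=k^2v$ in $U_\omega$ and $\partial_\nu v\ge v$ a.e.\ on $\partial U_\omega$. Then $\Lambda(\omega)\ge-k^2$.
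\end{lemma}

\begin{proof}
The field $X=\nabla\log v$ satisfies $\Div X=k^2-|X|^2$ and $X\cdot\nu\ge1$. For real $u$ in the dense class above,
\[
\int_{\partial U_\omega}u^2ds\le\int_{U_\omega}\big(2uX\cdot\nabla u+(k^2-|X|^2)u^2\big)dx\le\int_{U_\omega}\big(|\nabla u|^2+k^2u^2\big)dx. \qedhere
\]
\end{proof}

Let $\omega$ be a disc of radius $r<\frac\pi2$, or a regular polygon of inradius $r<\frac\pi2$, with centre $O\in\Sph$. Then $O\cdot\nu=-\sin r$ on $\partial U_\omega$. Therefore $v(x)=\exp(-O\cdot x/\sin r)$ is an eigenfunction, and Lemma~\ref{lem-low} gives the known value \cite{lp}
\begin{equation}\label{eq-model}
\Lambda(\omega)=-\frac1{\sin^2r}.
\end{equation}

From now on, integrals over subsets of $\Sph$ and over curves are taken with respect to area and to arc length $\ell$.

\begin{lemma}\label{lem-up}
Let $f:\overline\omega\to[0,\frac\pi2)$ be Lipschitz with $|\nabla f|\le1$ a.e. Then
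\[
\Lambda(\omega)\le-\bigg(\frac{\int_{\partial\omega}\sec^2f}{2\int_\omega\sec^3f}\bigg)^2 .
\]
\end{lemma}

\begin{proof}
For $k>0$ put $u(t\xi)=\exp\big(-kt\cos f(\xi)\big)$. Then
\[
|\nabla u|^2=k^2\big(\cos^2f+|\nabla f|^2\sin^2f\big)u^2\le k^2u^2,
\]
and integration in $t$ gives
\[
\int_{U_\omega}u^2dx=\frac1{4k^3}\int_\omega\sec^3f,\qquad\int_{\partial U_\omega}u^2ds=\frac1{4k^2}\int_{\partial\omega}\sec^2f .
\]
So $\Lambda(\omega)\le k^2-k\int_{\partial\omega}\sec^2f\big/\int_\omega\sec^3f$, and it remains to minimize in $k$.
\end{proof}

\subsection{Spherical polygons}\label{ss-poly}

We write $d$ for the geodesic distance on $\Sph$. The circumradius of a set $\omega$ is
\[
\varrho(\omega):=\min_{y\in\Sph}\max_{z\in\overline\omega}d(y,z),
\]
and it is continuous in the Hausdorff metric. A \emph{simple polygon} is a domain bounded by a Jordan curve made of finitely many geodesic segments.

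Let $N\ge3$, and let $\omega_*$ be the regular $N$-gon with inradius $r\in(0,\frac\pi2)$. Denote its circumradius by $R$, its side length by $2a$ and its exterior angle by $2\beta$. The centre, a vertex and the midpoint of an adjacent side form a right triangle, which gives
\begin{equation}\label{eq-trig}
\begin{gathered}
\cos R=\cos r\cos a,\qquad\tan a=\sin r\tan\frac\pi N,\\
\sin a=\sin R\sin\frac\pi N,\qquad\sin\beta=\cos r\sin\frac\pi N .
\end{gathered}
\end{equation}
By the Gauss--Bonnet formula, $2N\beta=2\pi-|\omega_*|$. As $r$ runs through $(0,\frac\pi2)$, both $|\omega_*|$ and $|\partial\omega_*|=2Na$ increase strictly from $0$ to $2\pi$. If $|\omega_*|=4\pi\theta$, then $\beta=(1-2\theta)\pi/N$, so by \eqref{eq-model} the right-hand side of \eqref{eq-main} equals $\Lambda(\omega_*)$.

The following facts are classical. We recall their derivation in Appendix~\ref{appa}.

\begin{lemma}\label{lem-geo}
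Let $\omega$ be a simple polygon with at most $N$ sides and $|\omega|=|\omega_*|$. Then $\varrho(\omega)\ge R$ and $|\partial\omega|\ge|\partial\omega_*|$. The last inequality is strict unless $\omega$ is congruent to $\omega_*$.
\end{lemma}

\section{Reduction to the boundary of the cross-section}

For $t\in[0,\frac\pi2)$ define
\[
W(t)=2(\sec^3t-1),\qquad S(t)=\sec t+\cos t-2=\frac{(1-\cos t)^2}{\cos t},\qquad S'(t)=\frac{\sin^3t}{\cos^2t},
\]
and set $W(t)=0$ for $t<0$. Since $S''+S=W$ and $S(0)=S'(0)=0$, we have
\begin{equation}\label{eq-duh}
\int_0^gW(g-t)\sin t\,dt=S(g),\qquad\int_0^gW(g-t)\cos t\,dt=S'(g).
\end{equation}
To a function $g$ on a curve with $|g'|<1$ we associate the angle
\[
\chi:=\arcsin g' .
\]
In this section we prove the following estimate.

\begin{proposition}\label{prop-key}
Let $\omega$ be a simple polygon and $d_\omega$ the intrinsic distance in $\overline\omega$. Let $g:\partial\omega\to(0,\frac\pi2)$ be continuous and piecewise smooth, with $\sup|g'|<1$. Assume that $g$ takes its maximal value $R$ at every vertex and that $R\le\varrho(\omega)$. Then the function
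\begin{equation}\label{eq-f}
f(y):=\max\Big\{0,\ \max_{b\in\partial\omega}\big(g(b)-d_\omega(y,b)\big)\Big\}
\end{equation}
satisfies
\[
\int_\omega W(f)\le\int_{\partial\omega}(\cos\chi+\chi\sin\chi)S'(g)-\big(2\pi-|\omega|\big)S(R).
\]
\end{proposition}

\subsection{Rounded polygons}

A \emph{rounded polygon} is a domain $D\subset\Sph$ bounded by a $C^1$ Jordan curve made of finitely many geodesic segments and arcs of small circles. Let $b(\ell)$ be an arc length parametrization of $\partial D$, let $\tau=b'$, and let $n$ be the inner unit normal of $D$ in $\Sph$. The geodesic curvature $\kappa$ is defined by
\[
\tau'=-b+\kappa n,\qquad n'=-\kappa\tau .
\]
A point $b\in\partial D$ is \emph{visible} from $y\in D$ if a shortest geodesic segment from $y$ to $b$ lies in $D$ except for its endpoint.

\begin{lemma}\label{lem-round}
Let $D$ be a rounded polygon and let $g:\partial D\to(0,\frac\pi2)$ be $C^1$ and piecewise smooth, with $|g'|<1$. Assume that $R:=\max g\le\varrho(D)$ and that $g=R$ wherever $\kappa<0$. Then there is a function $m\ge0$ on $\Sph$ with
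\begin{equation}\label{eq-m}
\int_{\Sph}m=\int_{\partial D}\Big((\cos\chi+\chi\sin\chi)S'(g)-\kappa S(g)\Big)
\end{equation}
such that, for a.e.\ $y\in D$ and every $b$ visible from $y$,
\begin{equation}\label{eq-mlow}
m(y)\ge W\big(g(b)-d(y,b)\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Definition of $m$.} Put $e=-\tau\sin\chi+n\cos\chi$ and $e^\perp=\tau\cos\chi+n\sin\chi$, so that $e'=b\sin\chi-(\kappa+\chi')e^\perp$. Consider the Lipschitz map
\[
\Gamma(\ell,t)=b(\ell)\cos t+e(\ell)\sin t,\qquad0<t<g(\ell).
\]
The vectors $\partial_t\Gamma$ and $e^\perp$ form an orthonormal basis of the tangent plane at $\Gamma$. Hence the Jacobian of $\Gamma$ is $|J|$, where
\[
J:=\partial_\ell\Gamma\cdot e^\perp=\cos\chi\cos t-(\kappa+\chi')\sin t .
\]
Define
\[
m(y):=\sum_{\Gamma(\ell,t)=y}W\big(g(\ell)-t\big)\operatorname{sign}J(\ell,t).
\]
By the area formula the sum is finite for a.e.\ $y$, and \eqref{eq-duh} gives
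\[
\int_{\Sph}m=\int_{\partial D}\Big(S'(g)\cos\chi-(\kappa+\chi')S(g)\Big).
\]
Integrating the term with $\chi'$ by parts, we obtain \eqref{eq-m}.

\emph{Step 2. Critical points.} Fix $y\in\Sph$ with $\pm y\notin\partial D$. A \emph{meridian} is a half great circle running from $y$ to $-y$. At a boundary point with $y\cdot n>0$ the meridian leaves $D$ transversally, and we call this point an \emph{exit}. At a point with $y\cdot n=0$ the meridian is tangent to $\partial D$, and we call this point a \emph{fold}. A fold is \emph{convex} if $\kappa>0$ and \emph{concave} if $\kappa<0$.

Only finitely many great circles are tangent to $\partial D$ at a junction of two pieces, or at two distinct non-antipodal points. So we may discard a null set of points $y$ and assume the following: the folds are finite in number and lie inside the circular arcs; no meridian contains two folds; $y$ has finitely many preimages under $\Gamma$, and at each of them $\Gamma$ is smooth and $J\ne0$.

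Let $\delta(\ell)=d\big(y,b(\ell)\big)$ and $\Phi=g-\delta$. Write $y=b\cos\delta+e_y\sin\delta$ with a unit tangent vector $e_y$ at $b$. Then $\Phi'=\sin\chi+e_y\cdot\tau$. Thus an exit is a critical point of $\Phi$ exactly when $e_y=e$. Consequently, the preimages of $y$ under $\Gamma$ correspond to the exits at which $\Phi'=0$ and $\Phi>0$, with $t=\delta$. Differentiating $\cos\delta=y\cdot b$ twice, we find at such a point
\[
\delta''=\cot\delta\cos^2\chi-\kappa\cos\chi,\qquad\Phi''=-\frac{\cos\chi}{\sin\delta}\,J .
\]
For $\sigma>0$ let $Z$ be the set of exits with $\Phi>\sigma$, and let $\iota(\sigma)$ be the number of local maxima of $\Phi$ in $Z$ minus the number of local minima. We have shown that
\[
m(y)=\int_0^RW'(\sigma)\,\iota(\sigma)\,d\sigma .
\]
It is therefore enough to prove, for a.e.\ $\sigma>0$, that
\begin{itemize}
\item[(i)] $\iota(\sigma)\ge0$;
\item[(ii)] $\iota(\sigma)\ge1$ if $y\in D$ and $\Phi>\sigma$ at some point visible from $y$.
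\end{itemize}
We may assume that $\sigma$ is a regular value of $\Phi$, and that $\Phi\ne\sigma$ at the finitely many boundary points lying on the meridians through the folds.

The set $Z$ is not the whole of $\partial D$. Otherwise $\partial D$ would lie within distance $R-\sigma$ of $y$, and $-y\notin D$ because all boundary points would be exits. This would give $\varrho(D)\le R-\sigma$. Since $(y\cdot n)'=\kappa\,\delta'\sin\delta\ne0$ at a fold, $Z$ is a finite union of open arcs whose closures are disjoint closed arcs. Each end of an arc is either a point with $\Phi=\sigma$ or a fold.

At a fold we have $|\delta'|=1>|g'|$, so $\Phi$ increases in the direction in which $\delta$ decreases. By the formula for $(y\cdot n)'$, the exits near a convex fold are farther from $y$ than the fold, and those near a concave fold are closer. Hence $\Phi$ increases as one approaches an end from inside its arc if that end is a convex fold, and decreases for all other ends. It follows that
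\begin{equation}\label{eq-iota}
\iota(\sigma)=\#\{\text{arcs of }Z\}-\#\{\text{ends which are convex folds}\}.
\end{equation}

\emph{Step 3. A graph.} Beyond a concave fold $c$ the meridian continues inside $D$. Let $c^+$ be the next boundary point on it, if there is one; it is an exit. If $c^+\in Z$, then $g(c)=R$ gives $\Phi(c)>\Phi(c^+)>\sigma$, so $c$ is an end of an arc. In this case we join that arc by an edge to the arc containing $c^+$. We obtain a graph, with loops and multiple edges allowed, whose nodes are the arcs of $Z$. Call an end \emph{free} if it is neither a convex fold nor a concave fold that produces an edge.

Let $\mathcal G$ be a connected component of the graph with $\mathsf n$ nodes, $\mathsf e$ edges and $\mathsf f$ free ends. Its arcs have $2\mathsf n$ ends, of which $2\mathsf n-\mathsf e-\mathsf f$ are convex folds. So the contribution of $\mathcal G$ to \eqref{eq-iota} is
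\begin{equation}\label{eq-contr}
\mathsf e-\mathsf n+\mathsf f,\qquad\text{and }\mathsf e-\mathsf n\ge-1\text{ by connectedness.}
\end{equation}

For $z\in D':=D\setminus\{y,-y\}$ let $P(z)$ be the first boundary point beyond $z$ on its meridian, if there is one. It is an exit or a concave fold. Let $D_{\mathcal G}$ be the non-empty set of $z\in D'$ for which $P(z)$ lies in the closure of an arc of $\mathcal G$. We claim that
\begin{equation}\label{eq-claim}
\text{if }z\in D'\cap\partial D_{\mathcal G},\text{ then }P(z)\text{ is a free end of }\mathcal G .
\end{equation}
If $P(z)$ does not exist, the same is true near $z$, so $z\notin\partial D_{\mathcal G}$. If $P(z)$ is an exit, then $P$ is continuous near $z$, and $z\in\partial D_{\mathcal G}$ forces $P(z)$ to be an end with $\Phi=\sigma$. Finally, let $P(z)=c$ be a concave fold. For $z'$ near $z$, either $P(z')$ is close to $c$, or the meridian of $z'$ misses the boundary near $c$. In the latter case $P(z')$ is close to $c^+$ if $c^+$ exists, and is undefined otherwise. If $c^+\in Z$, then $c$ and $c^+$ belong to the same component of the graph, so $z\notin\partial D_{\mathcal G}$. If not, then $z\in\partial D_{\mathcal G}$ forces $c$ to be an end of an arc of $\mathcal G$, and this end is free. This proves \eqref{eq-claim}, and shows also that $D_{\mathcal G}$ is closed in $D'$.

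\emph{Step 4. Proof of} (i) \emph{and} (ii). If $\mathsf f=0$, then $D_{\mathcal G}=D'$ by \eqref{eq-claim}, since $D'$ is connected. Every $z\in D'$ then satisfies $d(y,z)<d\big(y,P(z)\big)\le R-\sigma$, contrary to $\varrho(D)\ge R$. Hence $\mathsf f\ge1$ for every component, and (i) follows from \eqref{eq-contr}.

In the situation of (ii), the visible point lies in the closure of an arc. Let $\mathcal G$ be the component of this arc, and let $\mathcal C$ be the boundary of a small closed disc in $D$ centred at $y$. The set $\mathcal C\cap D_{\mathcal G}$ is closed and contains a non-degenerate arc. If it is not all of $\mathcal C$, then it has two boundary points in $\mathcal C$. They lie on different meridians, so $\mathsf f\ge2$ by \eqref{eq-claim}.

Suppose instead that $\mathcal C\subset D_{\mathcal G}$. As $z$ goes once around $\mathcal C$, the point $P(z)$ moves continuously along the arcs, except for jumps between $c$ and $c^+$ at the visible concave folds $c$. Each jump is an edge of $\mathcal G$, and no edge is used twice. There is at least one jump, because a circle cannot be mapped continuously and injectively into an arc. So $\mathcal G$ contains a cycle, and $\mathsf e\ge\mathsf n$.

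In both cases the contribution \eqref{eq-contr} of $\mathcal G$ is at least $1$, which gives (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop-key}}

Let $y\in\omega$ with $f(y)>0$. A shortest path in $\overline\omega$ from $y$ to a boundary point first meets $\partial\omega$ either at its endpoint or at a vertex. Since $g$ is maximal at the vertices, it follows that
\begin{equation}\label{eq-vis}
f(y)=g(b)-d(y,b)\quad\text{for some $b$ visible from $y$.}
\end{equation}

Fix $\sigma\in(0,\min g)$. Let $D_\varepsilon$ be obtained from $\omega$ by rounding each corner with a circular arc of radius $\varepsilon$, where $\varepsilon$ tends to $0$ along a sequence. Define $g_\varepsilon$ on $\partial D_\varepsilon$ as follows. On each side, rescale $g-\sigma$ affinely to the straight part of that side shortened by $\varepsilon$ at both ends. Extend it by the constant $R-\sigma$ to the rest of $\partial D_\varepsilon$, and average over intervals of length $\varepsilon$. Then $g_\varepsilon$ equals its maximum $R-\sigma$ on the circular arcs, $g_\varepsilon\to g-\sigma$ uniformly, and $g_\varepsilon'\to g'$ a.e. For small $\varepsilon$ we have $|g_\varepsilon'|<1$ and $R-\sigma\le\varrho(D_\varepsilon)$. Lemma~\ref{lem-round} then provides functions $m_\varepsilon\ge0$, and the Gauss--Bonnet formula gives
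\[
\lim_{\varepsilon\to0}\int_{\Sph}m_\varepsilon=\int_{\partial\omega}(\cos\chi+\chi\sin\chi)S'(g-\sigma)-\big(2\pi-|\omega|\big)S(R-\sigma).
\]

For $y$ and $b$ as in \eqref{eq-vis}, join $y$ to a point of $\partial D_\varepsilon$ nearest to $b$. The first point of $\partial D_\varepsilon$ on this segment is visible from $y$ in $D_\varepsilon$ and tends to $b$. By \eqref{eq-mlow}, $\liminf m_\varepsilon\ge W(f-\sigma)$ a.e.\ in $\omega$. It remains to apply Fatou's lemma and let $\sigma\to0$. \qed

\subsection{Constant boundary values}

For constant $g$ the estimate extends to Lipschitz domains. This case is an integrated form of the classical inequality for parallel sets, compare \cite{nagy} and \cite[Section~3]{kl}.

\begin{corollary}\label{cor-const}
Let $D\subset\Sph$ be a Lipschitz domain bounded by one Jordan curve, and let $\alpha\in(0,\frac\pi2)$ with $\alpha\le\varrho(D)$. Then
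\[
\int_DW\big(\alpha-\dist(\cdot,\partial D)\big)\le|\partial D|\,S'(\alpha)-\big(2\pi-|D|\big)S(\alpha).
\]
\end{corollary}

\begin{proof}
Polygons inscribed in $\partial D$ with a sufficiently fine mesh are simple and have perimeter at most $|\partial D|$. They converge to $D$ in measure, and their boundaries converge uniformly to $\partial D$. Apply Proposition~\ref{prop-key} to them with $g\equiv\alpha'<\alpha$, pass to the limit, and let $\alpha'\to\alpha$.
\end{proof}

\section{Isoperimetric inequalities}

\subsection{Polyhedral cones}

\begin{theorem}\label{thm-poly}
Let $N\ge3$, and let $\omega$ be a simple polygon with at most $N$ sides and $|\omega|<2\pi$. Let $\omega_*$ be the regular $N$-gon of the same area, with inradius $r$ and circumradius $R$. Then
\begin{equation}\label{eq-stab}
\sqrt{-\Lambda(\omega)}\ge\frac1{\sin r}+\frac{\cos^3R}{2|\omega|}\big(|\partial\omega|-|\partial\omega_*|\big).
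\end{equation}
In particular $\Lambda(\omega)\le\Lambda(\omega_*)$, with equality if and only if $\omega$ is congruent to $\omega_*$.
\end{theorem}

\begin{proof}
We use the notation of subsection~\ref{ss-poly} and put $A=|\omega|$, $k=1/\sin r$. A point on a side of $\omega_*$ at distance $x\in[0,a]$ from the midpoint of that side has distance
\[
G(x)=\arccos(\cos r\cos x)
\]
from the centre. The function $G$ increases from $r$ to $R$, and $\chi_*:=\arcsin G'$ satisfies
\begin{equation}\label{eq-clair}
\cos\chi_*=\frac{\sin r}{\sin G},\qquad\chi_*'=\frac{\sin r\cos G}{\sin^2G},\qquad\chi_*(0)=0,\qquad\chi_*(a)=\beta .
\end{equation}

We transplant this profile to $\partial\omega$, starting from the vertices. For a point on a side of $\omega$, let $h$ be its distance along that side to the nearer endpoint, and set
\[
g=G(a-h)\ \text{ if }h\le a,\qquad g=r\ \text{ if }h\ge a .
\]
Then $g=R$ at all vertices, and $R\le\varrho(\omega)$ by Lemma~\ref{lem-geo}. So Proposition~\ref{prop-key} applies. The function $f$ in \eqref{eq-f} is Lipschitz, with $|\nabla f|\le1$ and $0\le f\le R$, and $f\ge g$ on $\partial\omega$. Since $2\sec^3f=2+W(f)$, the quantity
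\begin{equation}\label{eq-I}
I:=2k\int_\omega\sec^3f-\int_{\partial\omega}\sec^2f
\end{equation}
satisfies
\[
I\le2kA-k(2\pi-A)S(R)+\int_{\partial\omega}\big(kS'(g)\cos\chi-\sec^2g\big)+k\int_{\partial\omega}S'(g)\chi\sin\chi .
\]

By \eqref{eq-clair} we have $k\sin g\cos\chi=1$ a.e.\ on $\partial\omega$, including the parts where $g\equiv r$. The first integrand is therefore $\tan^2g-\sec^2g=-1$. The second integrand is non-negative and vanishes where $h>a$. Hence each of the at most $2N$ half-sides contributes to the second integral at most
\[
\int_0^aS'(G)G'\chi_*\,dx=\beta S(R)-\int_0^aS(G)\chi_*'\,dx .
\]
As $2N\beta=2\pi-A$, the terms with $S(R)$ cancel, and
\[
I\le2kA-2Nk\int_0^aS(G)\chi_*'\,dx-|\partial\omega| .
\]
Along a side of $\omega_*$, the polar angle at the centre has derivative $\cos\chi_*/\sin G=\sin r/\sin^2G$. Together with \eqref{eq-clair} this gives
\[
kA=2N\int_0^a\frac{1-\cos G}{\sin^2G}\,dx,\qquad k\int_0^aS(G)\chi_*'\,dx=\int_0^a\frac{(1-\cos G)^2}{\sin^2G}\,dx .
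\]
Since $2(1-\cos G)-(1-\cos G)^2=\sin^2G$, we arrive at
\[
I\le2Na-|\partial\omega|=|\partial\omega_*|-|\partial\omega| .
\]
The right-hand side is non-positive by Lemma~\ref{lem-geo}. Now Lemma~\ref{lem-up} and the bound $\int_\omega\sec^3f\le A\sec^3R$ give \eqref{eq-stab}. The last assertion follows from \eqref{eq-model} and Lemma~\ref{lem-geo}.
\end{proof}

\subsection{Lipschitz cones}

We will use the isoperimetric inequality on the sphere \cite{oss}: a Lipschitz domain of area $x$ has perimeter at least
\[
\mathcal P(x):=\sqrt{x(4\pi-x)},
\]
with equality only for discs.

\begin{theorem}\label{thm-circ}
Let $\omega$ be a Lipschitz domain of area $4\pi\theta$. Assume that
\begin{itemize}
\item[(a)] $\omega$ is simply connected and $\theta<\frac12$, or
\item[(b)] $\theta<\frac13$.
\end{itemize}
Then \eqref{eq-circ} holds, with equality if and only if $\omega$ is a disc.
\end{theorem}

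Since $4\theta(1-\theta)=\mathcal P(|\omega|)^2/(2\pi)^2$, the theorem contains the result of \cite{kl} on cones.

\begin{corollary}\label{cor-per}
The inequality \eqref{eq-kl} holds for every simply connected Lipschitz domain with $|\omega|<2\pi$, and it is strict unless $\omega$ is a disc.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm-circ}]
Let $\alpha<\frac\pi2$ be the radius of a disc of area $|\omega|$, and put $c=\cos\alpha=1-2\theta$, $s=\sin\alpha$ and $k=1/s$. Then $s^2=4\theta(1-\theta)$, so discs give equality by \eqref{eq-model}. By Lemma~\ref{lem-up} it suffices to find, for every other $\omega$, an admissible $f$ for which the quantity $I$ in \eqref{eq-I} is negative.

The set $\Sph\setminus\omega$ has finitely many components, each bounded by one Jordan curve. Let $C_0$ be one of the largest area, and let $D=\Sph\setminus C_0$. Let $H=|D|-|\omega|$ be the total area of the other components. We have $\varrho(D)\ge\alpha$ because $|D|\ge|\omega|$. Take
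\[
f=\max\big\{0,\alpha-\dist(\cdot,\partial D)\big\}.
\]
Then $\sec^2f=c^{-2}$ on $\partial D$ and $\sec^2f\ge1$ on the rest of $\partial\omega$. Using $|\omega|=2\pi(1-c)$, $W\ge0$ and Corollary~\ref{cor-const}, we get
\[
I\le4\pi k(1-c)+|\partial D|\frac{s^2}{c^2}-k(2\pi c-H)\frac{(1-c)^2}c-\frac{|\partial D|}{c^2}-\big(|\partial\omega|-|\partial D|\big),
\]
which simplifies to
\begin{equation}\label{eq-holes}
I\le2\pi s-|\partial\omega|+\mu H,\qquad\mu:=\frac{(1-c)^{3/2}}{c\sqrt{1+c}} .
\end{equation}
If $\omega$ is simply connected, then $H=0$. As $2\pi s=\mathcal P(|\omega|)$, we have $I<0$ unless $\omega$ is a disc.

It remains to treat the case $H>0$, $\theta<\frac13$. Then $c>\frac13$ and $\mu<\sqrt2$. Let $M=2\pi(1+c)$ be the area of $\Sph\setminus\omega$, so that $|C_0|=M-H$. The function
\[
\psi(x)=\mathcal P(M-x)+\mathcal P(x)-\mu x-2\pi s
\]
is concave, $\psi(0)=0$, and
\[
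\psi\Big(\frac M2\Big)=\pi\sqrt{1+c}\,\bigg(\frac4{\sqrt{3-c}+\sqrt{1-c}}-\frac{(1-c)^{3/2}}c\bigg)>0,
\]
because the expression in parentheses increases with $c$ and vanishes at $c=\frac13$. So $\psi>0$ on $(0,\frac M2]$.

If $H\le\frac M2$, apply the isoperimetric inequality to each component of the complement. The subadditivity of $\mathcal P$ gives $|\partial\omega|\ge\mathcal P(M-H)+\mathcal P(H)$, hence $I\le-\psi(H)<0$.

If $H>\frac M2$, then all components have area at most $x_0:=M-H<\frac M2$. As $\mathcal P(x)/x$ decreases, $|\partial\omega|\ge M\mathcal P(x_0)/x_0$. By \eqref{eq-holes}, $I\le-\widetilde\psi(x_0)$, where
\[
\widetilde\psi(x)=M\frac{\mathcal P(x)}x-\mu(M-x)-2\pi s .
\]
On $(0,\frac M2]$ we have $\widetilde\psi'(x)=\mu-2\pi M/\big(x\mathcal P(x)\big)\le\mu-2<0$. Therefore $\widetilde\psi(x_0)>\widetilde\psi(\frac M2)=\psi(\frac M2)>0$, and again $I<0$.
\end{proof}

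\section{Cones without discrete spectrum}

We now show that \eqref{eq-circ} may fail if neither (a) nor (b) holds. The example is a conical counterpart of the annuli of \cite{fk}. In cylindrical coordinates $\rho=\sqrt{x_1^2+x_2^2}$, $z=x_3$, define $\omega_\varepsilon$ for small $\varepsilon>0$ by
\[
U_{\omega_\varepsilon}=\{-\rho\tan\delta<z<\rho\cot\varepsilon\},\qquad\sin\delta=s:=\frac{\varepsilon^2}4 .
\]
This is a slightly enlarged half-space from which a thin circular cone has been removed.

\begin{theorem}\label{thm-ann}
For small $\varepsilon$ one has $|\omega_\varepsilon|<2\pi$ and $\Spec T^\gamma_{\omega_\varepsilon}=[-\gamma^2,+\infty)$.
\end{theorem}

\begin{proof}
We have $|\omega_\varepsilon|=2\pi(\cos\varepsilon+\varepsilon^2/4)<2\pi$. For cones with a smooth cross-section the essential spectrum is $[-\gamma^2,+\infty)$, see \cite[Theorem~1]{p16}. So it is enough to find a function $v$ as in Lemma~\ref{lem-low} with $k=1$.

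The modified Bessel functions $K_j(x)=\int_0^\infty e^{-x\cosh t}\cosh(jt)\,dt$ satisfy
\[
K_1(x)=\int_0^\infty e^{-x\sqrt{1+w^2}}dw,\qquad e^x\big(K_1(x)-K_0(x)\big)=\int_0^\infty e^{-xw}\sqrt{\frac w{w+2}}\,dw .
\]
Using $\frac12(1+w)\le\sqrt{1+w^2}\le1+w$ in the first integral and restricting the second one to $w\ge1/x$, we get
\begin{equation}\label{eq-bes}
\frac{e^{-x}}x\le K_1(x)\le\frac{2e^{-x/2}}x,\qquad e^x\big(K_1(x)-K_0(x)\big)\ge\frac1{ex\sqrt{1+2x}}\ge\frac{e^{-x/4}}{6x} .
\end{equation}
Moreover $K_0\le K_1$, and $K_0(x)\le Cx^{-1/8}$ for all $x>0$. The functions
\[
v_-=e^{-z\cos\delta}K_0(s\rho),\qquad v_+=e^{z\sin\varepsilon}K_0(\rho\cos\varepsilon)
\]
are positive and solve $\Delta v_\pm=v_\pm$ off the axis. We take $v=v_-+\frac s{50}v_+$ and write $Bv=\partial_\nu v-v$.

On the lower boundary $z=-\rho\tan\delta$, the normal has $(\rho,z)$-components $(-s,-\cos\delta)$. By \eqref{eq-bes} and $\cos\varepsilon\ge\frac12$,
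\[
Bv_-=s^2e^{s\rho}(K_1-K_0)(s\rho)\ge\frac{s\,e^{-\rho/4}}{6\rho},\qquad|Bv_+|\le2K_1(\rho\cos\varepsilon)\le\frac{8e^{-\rho/4}}\rho .
\]
Since $\frac8{50}<\frac16$, we have $Bv\ge0$ there.

On the upper boundary $z=\rho\cot\varepsilon$, the normal is $(-\cos\varepsilon,\sin\varepsilon)$, and
\begin{align*}
Bv_+&=\cos^2\varepsilon\;e^{\rho\cos\varepsilon}(K_1-K_0)(\rho\cos\varepsilon)\ge\frac{e^{-\rho/4}}{12\rho},\\
Bv_-&\ge e^{-z\cos\delta}\Big(\frac s2K_1(s\rho)-2K_0(s\rho)\Big).
\end{align*}
For $\rho\le\sqrt\varepsilon$ we have $s\rho K_1(s\rho)\ge\frac12$ and $\rho K_0(s\rho)\le C\rho^{7/8}s^{-1/8}=O(\varepsilon^{3/16})$, so $Bv_-\ge0$ for small $\varepsilon$. For $\rho\ge\sqrt\varepsilon$ we use $z\cos\delta\ge\rho/(2\varepsilon)$ and $K_0(s\rho)\le2/(s\rho)$ to obtain
\[
\rho\,e^{\rho/4}Bv\ge\frac s{600}-\frac4s\exp\Big(-\Big(\frac1{2\varepsilon}-\frac14\Big)\sqrt\varepsilon\Big).
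\]
The right-hand side is positive for small $\varepsilon$. Hence $Bv\ge0$ on the whole boundary.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem-geo}}\label{appa}

We use the theorem of Fejes T\'oth: among convex spherical polygons with at most $N$ vertices and a given perimeter less than $2\pi$, the regular $N$-gon is the only one of maximal area, see \cite{ft} and \cite{cln}.

If $\overline\omega$ lies in an open hemisphere, let $\widehat\omega$ be its convex hull. It has at most $N$ vertices, $|\widehat\omega|\ge|\omega_*|$, and $|\partial\widehat\omega|\le|\partial\omega|$. Hence
\begin{equation}\label{eq-hull}
|\partial\omega|\ge|\partial\widehat\omega|\ge|\partial\omega_*|,
\end{equation}
and $|\partial\omega|=|\partial\omega_*|$ forces $\omega$ to be congruent to $\omega_*$.

A closed curve of length less than $2\pi$ lies in an open hemisphere \cite{horn}, and then so does the domain of area less than $2\pi$ that it bounds. So if $\overline\omega$ lies in no open hemisphere, then $|\partial\omega|\ge2\pi>|\partial\omega_*|$.

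Suppose finally that $R':=\varrho(\omega)<R$. Then $\widehat\omega$ lies in a disc of radius $R'$. Push its vertices to the boundary of this disc along geodesics issuing from an interior point of $\widehat\omega$. This gives an inscribed convex polygon containing $\widehat\omega$, whose perimeter is not smaller. Its sides have lengths $2\arcsin(\sin R'\sin x_j)$, where $x_1,\dots,x_N\ge0$ have sum $\pi$. This length is a concave function of $x_j\in[0,\pi]$. By \eqref{eq-trig},
\[
|\partial\widehat\omega|\le2N\arcsin\Big(\sin R'\sin\frac\pi N\Big)<2Na,
\]
which contradicts \eqref{eq-hull}. \qed

\section{Applications to bounded domains and Platonic solids}\label{appb}

Let $\Omega\subset\RR^3$ be a bounded domain that is piecewise smooth in the sense of \cite{lp} and satisfies a uniform interior cone condition, for example a convex polyhedron. Let $E_1(\gamma)$ be the first eigenvalue of the Laplacian in $\Omega$ with the boundary condition $\partial_\nu u=\gamma u$, and let $\omega_y$ be the cross-section of the tangent cone at $y\in\partial\Omega$. By \cite[Theorem~3.2]{lp},
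\[
E_1(\gamma)=-C_\Omega\gamma^2+o(\gamma^2)\text{ as }\gamma\to+\infty,\qquad C_\Omega=\sup_{y\in\partial\Omega}\big(-\Lambda(\omega_y)\big).
\]
Theorem~\ref{thm-circ} thus gives $C_\Omega\ge1/\big(4\theta(1-\theta)\big)$ as soon as one corner of solid angle $4\pi\theta$ satisfies (a) or (b). For convex polyhedra, Theorem~\ref{thm-poly} leads to a bound that depends only on the numbers of faces, edges and vertices. The constant is the one in Fejes T\'oth's lower bound for the ratio of circumradius to inradius \cite{ft}.

\begin{theorem}
Let $\Omega$ be a convex polyhedron with $F$ faces, $E$ edges and $V$ vertices, and put $p=2E/F$, $q=2E/V$. Then
\[
C_\Omega\ge\tan^2\frac\pi p\,\tan^2\frac\pi q .
\]
Equality holds if and only if all vertex cones of $\Omega$ are congruent to the vertex cone of one and the same Platonic solid.
\end{theorem}

\begin{proof}
Put $s=C_\Omega^{-1/2}$. For a vertex $y$ of degree $N_y$, let $r_y$ be the inradius of the regular $N_y$-gon of area $|\omega_y|$. Theorem~\ref{thm-poly} gives $s\le\sin r_y<1$. By Lemma~\ref{lem-geo} and \eqref{eq-trig},
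\[
|\partial\omega_y|\ge2N_y\,\varphi\Big(\frac\pi{N_y}\Big),\qquad\varphi(x):=\arctan(s\tan x).
\]
The derivative $\varphi'(x)=s/(\cos^2x+s^2\sin^2x)$ increases strictly on $(0,\frac\pi2)$, so $\varphi$ is strictly convex.

The sum of all the $|\partial\omega_y|$ is the sum of all face angles of $\Omega$, which equals $2\pi(E-F)$. Since $\sum_yN_y=2E$, Jensen's inequality gives
\[
2\pi(E-F)\ge4E\,\varphi\Big(\frac\pi q\Big),\qquad\text{that is,}\qquad\varphi\Big(\frac\pi q\Big)\le\frac\pi2-\frac\pi p .
\]
Hence $s\tan\frac\pi q\le\cot\frac\pi p$, which is the inequality claimed.

In the case of equality, all $N_y$ equal $q$ and all $\omega_y$ are regular, with side length $\pi-2\pi/p$. Then every face is an equiangular $p$-gon. So $p,q\ge3$ are integers, and $\frac1p+\frac1q>\frac12$ by Euler's formula. The vertex cones are therefore those of the Platonic solid $\{p,q\}$.

Conversely, let all vertex cones be those of the solid $\{p,q\}$. Then all vertices have degree $q$ and all faces are $p$-gons. By \eqref{eq-trig}, the cross-sections have inradius $r$ with $\sin r=\cot\frac\pi p\cot\frac\pi q$, and their energy is given by \eqref{eq-model}. The exponential ground state of a vertex cone also satisfies the assumptions of Lemma~\ref{lem-low} in the tangent cones at the adjacent edges and faces. Hence $C_\Omega=1/\sin^2r$.
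\end{proof}

\end{document}
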